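\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\var}{\operatorname{var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{Minimax Rates for Estimating the Probability of a Data-Dependent Event}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The test error of a trained classifier and the missing mass are probabilities of events that are chosen by the sample. Feldman, Kale, Majid and Talwar showed that, given $n\le d$ observations from an alphabet of size $d$, any such probability can be estimated with mean squared error of about $(\sqrt d/n)^{1/2}$. Their lower bound is $\sqrt d/n$. We (a) close this polynomial gap for all $n=O(d)$ by showing that the upper bound is optimal up to the square root of a logarithm, (b) deduce that accuracy $\eps\ge d^{-1/8}$ requires a sample of order $\sqrt d/\eps^4$, and (c) prove that the minimax risk in squared Hellinger loss is of exact order $d^{3/4}/n$ for all $n\ge d$. The exact rate in squared error for $n\gg d$ remains open.
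\end{abstract}

\section{Introduction.}

Many quantities of statistical interest depend on the sample that is used to estimate them. The test error of a classifier is the probability of a set determined by the training data, and the missing mass \citep{good} is the probability of the symbols that were not observed. The empirical frequency of such a set can be useless, as it equals zero both for the missing mass and for an interpolating classifier. Cross-validation evaluates sets chosen from other samples, so it need not track the set that was actually chosen \citep{bates}. It is therefore natural to ask what can be achieved when the rule that chooses the set is known but otherwise arbitrary.

Let $D$ be an unknown distribution on $[d]=\{1,\ldots,d\}$, and let $S$ consist of $n$ independent draws from $D$. A \emph{rule} is a known map $F$ from $[d]^n$ to the subsets of $[d]$, and the target is the random number $p=D(F(S))$. We study the minimax risks
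\[
\mathcal R(n,d)=\sup_F\,\inf_{\hat p}\,\sup_D\,\E(\hat p-p)^2,
\qquad
\mathcal H(n,d)=\sup_F\,\inf_{\hat p}\,\sup_D\,\E\big(\sqrt{\hat p}-\sqrt p\big)^2,
\]
where $\hat p=\hat p(S)\in[0,1]$ may be randomized and may depend on $F$. Note that $\mathcal R\le4\mathcal H$. The Hellinger risk $\mathcal H$ demands higher accuracy for small probabilities. Throughout, $c$ and $C$ are positive absolute constants that may change between occurrences. The best bounds known to us are the following.

\begin{thm}[\citealp{fkmt}, Theorems 1.1 and 1.2]
For all $n\ge1$ and $d\ge2$,
\begin{equation}\label{eq:known}
c\min\Big\{1,\frac{\sqrt d}{n}\Big\}\le\mathcal R(n,d)\le C\min\Big\{1,\frac{d^{1/4}}{\sqrt n}\sqrt{\log\Big(1+\frac dn\Big)}\Big\}.
\end{equation}
\end{thm}

Thus about $\sqrt d$ observations give constant accuracy, far fewer than are needed to learn $D$. At finer accuracy the two bounds separate. For $\sqrt d\le n\le d$, the lower bound is essentially the square of the upper bound. For $n\ge d$ they read $\sqrt d/n$ and $d^{3/4}/n$, a gap pointed out by \citet{fkmt}.

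\citet{gastpar1,gastpar2} studied the problem for the test error and showed that it can be unsolvable when $n\le c\sqrt d$. The formulation for general events, and the question of how the sample size must grow with $d$, are due to \citet{fkrtt}. The upper bound in \eqref{eq:known} combines multiplicative weights with sample amplification \citep{axelrod}: one can add about $n/\sqrt d$ duplicates to a sample without much changing its law. The estimator is an iterative procedure whose mean squared error decays like the inverse square root of the number of steps, so one might suspect that its rate can be improved. We show that for $n=O(d)$ it essentially cannot.

\subsection{Proposed approach.}

Our arguments are Bayesian. For the lower bound we need a prior under which, with constant probability, the posterior law of $D(F)$ is spread out for some set $F$. Let $k\asymp n/\sqrt d$. The prior is built in three steps.

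First, $D$ is uniform on a set $A$ obtained by deleting $k$ random sets from the alphabet. Each deleted set is published in a long list of decoys, and each list entry carries a sign. The sample rules out almost all decoys, and many lists are left with two entries of opposite signs. The likelihood $|A|^{-n}$ couples these $k$ binary choices. We cancel it by multiplying the prior by $|A|^n$, a device related to quiet planting \citep{kz}. The signs are only $k$ bits, yet they govern a constant fraction of the unseen mass.

Second, the signs are biased by a superposition \citep{cover} of $\ell=\sqrt k$ random codewords, each of amplitude about $\ell^{-1/2}$. The data carry at most $\ell$ nats about any one codeword.

Third, we publish a random amount of Gaussian side information on each codeword. Pinning lemmas use such information to make a posterior nearly a product \citep{montanari,eldan}. We use it in the opposite direction. Each codeword is left with posterior probability near $1/2$ with chance about $1/\ell$, and with constant probability this happens to at least one of them. That codeword singles out a set whose probability is uncertain by about $\ell^{-1/2}=k^{-1/4}$.

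\section{Main results.}

Define $\eps_{n,d}>0$ by
\[
\eps_{n,d}^2=\min\Big\{1,\ \frac{d^{1/4}}{\sqrt n},\ \frac{d^{7/4}}{n^2}\Big\}.
\]

\begin{theorem}\label{th:1}
For all $n\ge1$ and $d\ge2$ there is a rule $F$ such that every estimator satisfies
\[
\sup_D\,\Pb\big(|\hat p-p|\ge c\,\eps_{n,d}\big)\ge c.
\]
In particular, $\mathcal R(n,d)\ge c\,\eps_{n,d}^2$.
\end{theorem}

Together with \eqref{eq:known}, the theorem gives
\[
c\,\frac{d^{1/4}}{\sqrt n}\le\mathcal R(n,d)\le C\,\frac{d^{1/4}}{\sqrt n}\sqrt{\log\Big(1+\frac dn\Big)},\qquad \sqrt d\le n\le d,
\]
and $\mathcal R(n,d)\asymp d^{-1/4}$ whenever $n\asymp d$. The polynomial order of the risk is thus determined in the whole range in which $D$ cannot be learned consistently. The theorem improves the lower bound in \eqref{eq:known} for all $\sqrt d\ll n\ll d^{5/4}$.

For larger samples, the hard instances involve events of small probability. Measuring the error on the Hellinger scale gives a sharp answer for all $n\ge d$.

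\begin{theorem}\label{th:2}
For all $n\ge d\ge2$,
\[
c\,\frac{d^{3/4}}{n}\le\mathcal H(n,d)\le C\,\frac{d^{3/4}}{n}.
\]
\end{theorem}

Since $\mathcal R\le4\mathcal H$, the upper bound here strengthens the one in \eqref{eq:known} for $n\ge d$.

\section{Examples and applications.}

\begin{example}[Sample complexity]
Let $d^{-1/8}\le\eps\le c$. By Theorem \ref{th:1}, mean squared error $\eps^2$ for every rule requires $n\ge c\sqrt d/\eps^4$. By \eqref{eq:known}, $n\ge C\sqrt d\,\log(d)/\eps^4$ suffices. The previous lower bound was $c\sqrt d/\eps^2$.
\end{example}

\begin{example}[Test error]
For large $d$, the set $F(S)$ that we construct is disjoint from $S$. Give every symbol the label $0$, and consider the learning algorithm that predicts $1$ exactly on $F(S)$. Its training error is zero and its test error is $p$. Hence, for $\sqrt d\le n\le d$, the test error of a known interpolating algorithm cannot in general be estimated to accuracy better than $c(\sqrt d/n)^{1/4}$, even with noiseless labels.
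\end{example}

\section{Discussion.}

Two questions remain. First, for $n\ll d$ the bounds on $\mathcal R(n,d)$ differ by the factor $\sqrt{\log(1+d/n)}$. Second, we do not determine $\mathcal R(n,d)$ for $n\gg d$, where it lies between constant multiples of $\max\{\sqrt d/n,\,d^{7/4}/n^2\}$ and $d^{3/4}/n$. Our construction relies on unseen symbols, whose total mass is only of order $d/n$ in that range. Theorem \ref{th:2} shows that any improvement of the upper bound there must use a property of the squared error that the Hellinger loss lacks. We also note that our rules are described by exponentially long lists, and that the estimator in Theorem \ref{th:2} is not claimed to be computationally efficient.

\section{Proofs.}

\subsection{The prior.}

Fix an integer $\ell\ge2$ and a real number $t_0$, and set
\[
k=\ell^2,\qquad \gamma=10^{-7},\qquad \rho=\sqrt{\gamma/\ell},\qquad M=\lceil e^{20\ell}\rceil,\qquad \pi=(1-1/k)^k\ge1/4 .
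\]
Let $\mu$ be the law of a random subset of $[d]$ that contains each symbol independently with probability $1/k$. The reference measure $P_0$ is generated as follows, with independent randomness at each step.
\begin{enumerate}
\item[(i)] \emph{Codebook.} For $j\in[\ell]$ and $u\in[M]$, the codeword $v_j(u)$ is uniform on $\{\pm1\}^k$. The index vector $J$ is uniform on $[M]^\ell$. For $u\in[M]^\ell$ put $\xi(u)=\rho\sum_jv_j(u_j)$, and write $\xi=\xi(J)$.
\item[(ii)] \emph{Signs.} For $a\in[k]$, the sign $b_a$ equals $\pm1$ with probability $e^{\pm\xi_a}/(2\cosh\xi_a)$.
\item[(iii)] \emph{Support.} The sets $R_1,\ldots,R_k$ have law $\mu$, and $A=[d]\setminus\bigcup_aR_a$.
\item[(iv)] \emph{Lists.} The $a$-th list is the unordered multiset formed by $(R_a,b_a)$ and a Poisson number of decoys, with mean $(1-1/k)^{-t_0}$. Each decoy is a set with law $\mu$ together with a uniform sign.
\item[(v)] \emph{Hints.} Let $\tau$ be uniform on $[0,\ell]$, let $h_j-\tau$ be uniform on $[0,100\ell]$, and let $Y_j=h_je_{J_j}+W_j(h_j)$. Here $e_u$ are the coordinate vectors of $\mathbb R^M$ and $W_j$ are standard Brownian motions in $\mathbb R^M$. The hints are $\tau$ and $(h_j,Y_j)_{j\le\ell}$.
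\end{enumerate}
The \emph{public information} $\Omega$ consists of the codebook, the lists and the hints. For real $m\ge1$, define the prior $\Pi_m$ by $d\Pi_m/dP_0\propto|A|^m$. Let $U_A$ be the uniform distribution on $A$. For integer $m$, let $Q_m$ be the joint law obtained by drawing the above variables from $\Pi_m$ and then drawing $X\sim U_A^m$. Let $T$ be the set of symbols that occur in $X$. A list entry \emph{survives} if its set is disjoint from $T$.

\begin{lemma}\label{lem:structure}
Let $1\le m\le d/2$. The following hold under $Q_m$.
\begin{enumerate}
\item Given $X$, the sets $R_a$ are i.i.d.\ with law $\mu$ conditioned to avoid $T$. They are independent of the codebook, $J$, $b$, the decoys and the hints, which keep their joint law under $P_0$.
\item Given $(X,\Omega)$, the probability that $J=u$ and that the true entries are specified survivors with signs $b_1,\ldots,b_k$ is proportional to
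\begin{equation}\label{eq:post}
\prod_{j\le\ell}e^{Y_{j,u_j}}\prod_{a\le k}\frac{e^{b_a\xi_a(u)}}{\cosh\xi_a(u)}.
\end{equation}
Entries are counted with multiplicity.
\item $\var|T|\le2m^2/d$, $\ \E|A|\ge d/4$, $\ \var|A|\le d$, and $Q_m(|A|<d/8)\le e^{-cd}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tilt cancels the likelihood. Hence the density of $Q_m$ with respect to the product of $P_0$ and the counting measure on $[d]^m$ is proportional to
\[
\mathbf 1\{T\subseteq A\}=\prod_a\mathbf 1\{R_a\cap T=\emptyset\}.
\]
This gives part 1.

For part 2, consider a Poisson multiset with intensity $\lambda$ on a finite set. For $z\in L$, the probability of $L-\{z\}$ equals the probability of $L$ times the multiplicity of $z$, divided by $\lambda(z)$. In our case $\lambda(R,b)\propto\mu(R)$, which cancels the prior probability of the true set. What remains is the likelihood of the signs and of the hints, and this is \eqref{eq:post}.

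For part 3, note that the law of $X$ is proportional to $\pi^{|T|}$. Under the uniform law on $[d]^m$, the number of empty cells has a generating polynomial with only real zeros \citep{vm}. So $m-|T|$ is a sum of independent Bernoulli variables, and its mean is at most $m^2/(2d)$. Tilting by $\pi^{-(m-|T|)}$ preserves this representation and multiplies each success probability by at most $1/\pi\le4$. Thus $\var|T|\le2m^2/d\le d/2$. The other claims follow because, given $X$, the variable $|A|-|T|$ is binomial with parameters $d-|T|$ and $\pi$.
\end{proof}

The role of the hints is described by the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:pin}
Let $J$ be uniform on $[M]^\ell$, and let $O$ be a random element such that $I(J_j;O\mid J_{-j})\le\ell$ for every $j$. Generate hints as in \textup{(v)}, with randomness independent of $(J,O)$. Let $w_j$ be the posterior probability of the true value of $J_j$ given $O$ and all the hints. Then
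\[
\Pb\big(w_j\in[1/4,3/4]\text{ for some }j\big)\ge c_0
\]
for an absolute constant $c_0>0$.
\end{lemma}

\subsection{The Bayesian lower bound.}

\begin{proposition}\label{prop}
There are absolute constants $\ell_0,c_1>0$ with the following property. Let $\ell\ge\ell_0$, $k\le10\sqrt d$ and $1\le m\le d/2$, and suppose that
\begin{equation}\label{eq:window}
Q_m\big(\big||T|-t_0\big|\le k\big)\ge3/4.
\end{equation}
Then there is a set $F=F_m(X,\Omega)\subseteq[d]\setminus T$ such that every estimator $\hat p(X,\Omega)$ satisfies
\[
Q_m\big(|\hat p-U_A(F)|\ge c_1\ell^{-1/2}\big)\ge c_1 .
\]
\end{proposition}

\begin{proof}
Below, $o(1)$ denotes a quantity that tends to zero as $\ell\to\infty$, uniformly in $m$, $d$ and $t_0$. Note that $d/k\ge k/100$.

\smallskip\noindent
\emph{Step 1: many lists are undecided.} Let $G$ be the set of $a$ such that the $a$-th list has exactly two survivors and their signs are opposite. Call a symbol \emph{private} if it belongs to exactly one survivor among all the lists. Put $s=\lfloor4^{-7}d/k\rfloor$, and let $\mathcal E$ be the event that $|G|\ge k/40$ and every survivor has at least $s$ private symbols.

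Condition on a sample $X$ with $||T|-t_0|\le k$. The numbers of surviving decoys are then independent Poisson variables with mean $\nu=(1-1/k)^{|T|-t_0}\in[1/4,4]$. Each $a$ lies in $G$ independently with probability $\nu e^{-\nu}/2\ge1/30$. So, with probability $1-o(1)$, we have $|G|\ge k/40$ and there are at most $6k$ survivors in total.

Given these counts and the signs, the surviving sets are independent, and each contains every symbol outside $T$ independently with probability $1/k$. The number of private symbols of a survivor is therefore binomial, with mean at least $(d/2)\,4^{-6}/k\ge2s$. Chernoff's inequality, a union bound and \eqref{eq:window} give $Q_m(\mathcal E)\ge1/2$ for large $\ell_0$.

Write the sign of each decoy in the $a$-th list as $b_a$ times a relative sign. Let $V$ consist of $X$, all true and decoy sets, and the relative signs. By Lemma \ref{lem:structure}, $V$ is independent of the codebook, $J$, $b$ and the hints. Both $G$ and $\mathcal E$ are functions of $V$, and both are also functions of $(X,\Omega)$. In Steps 2 and 3 we condition on $\mathcal E$.

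\smallskip\noindent
\emph{Step 2: some codeword is undecided.} Let $O$ consist of $X$, the lists and the codebook. It is a function of $V$, $b$ and the codebook. Shifting $\xi_a$ by $\rho$ changes the law of $b_a$ by at most $\rho^2/2$ in Kullback--Leibler divergence. Comparing with the law of $b$ in which the $j$-th term of $\xi$ is omitted, we get
\[
I(J_j;O\mid J_{-j})\le k\rho^2/2\le\ell .
\]
By Lemma \ref{lem:pin}, with probability at least $c_0$ some $j$ has $w_j\in[1/4,3/4]$.

\smallskip\noindent
\emph{Step 3: each codeword moves the undecided signs.} Let $(J',b',A')$ be a conditionally independent draw from the posterior given $(X,\Omega)$. Jointly with $(X,\Omega)$, it has the same law as $(J,b,A)$. Write $\langle x,y\rangle_G=\sum_{a\in G}x_ay_a$. We claim that, with probability $1-o(1)$, for all $j$,
\begin{equation}\label{eq:sep}
\langle v_j(J_j),b'\rangle_G\ \begin{cases}\ge\rho|G|/2&\text{if }J_j'=J_j,\\ \le\rho|G|/4&\text{if }J'_j\ne J_j.\end{cases}
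\end{equation}
Fix $j$, and put $v=v_j(J_j)$ and $\xi^-=\xi-\rho v$.

The first case fails with probability at most $\Pb(\langle v,b\rangle_G<\rho|G|/2)$, by the equality in law. Given $G$, the products $v_ab_a$ are independent. Since $\tanh'(x)\ge1-x^2$, their mean is
\[
\tfrac12\E\big[\tanh(\xi^-_a+\rho)-\tanh(\xi^-_a-\rho)\big]\ge\rho(1-\gamma).
\]
By Hoeffding's inequality, the failure probability is at most $\exp(-\rho^2|G|/32)\le e^{-c\ell}$.

For the second case, let $(J'',b'')$ be drawn from the posterior conditioned on $J''_j\ne J_j$. Let $Z$ consist of $V$, $J$, $b$, the hints, and all codewords other than $v$. The weights \eqref{eq:post} with $u_j\ne J_j$ do not involve $v$, so $(J'',b'')$ is independent of $v$ given $Z$.

Given $Z$, the coordinates of $v$ are independent. The log-likelihood of $b_a$ is $2$-Lipschitz in $\xi_a$, so $|\E(v_a\mid Z)|\le\tanh(2\rho)\le2\rho$. By \eqref{eq:post}, given $(Z,J'')$ the signs $b''_a$, $a\in G$, are independent with means $\tanh\xi_a(J'')$. Hence, given $(Z,J'')$, the sum $\langle v,b''\rangle_G$ has independent terms and mean at most $2\rho\|\xi(J'')\|_1$. If $\|\xi(J'')\|_1\le2\sqrt\gamma\,k$, this mean is at most $160\sqrt\gamma\,\rho|G|\le\rho|G|/8$.

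Conditioning on $J''_j\neq J_j$ only increases the posterior weights of such outcomes. Hoeffding's inequality therefore yields
\[
\Pb\big(J'_j\ne J_j,\ \|\xi(J')\|_1\le2\sqrt\gamma\,k,\ \langle v,b'\rangle_G>\rho|G|/4\big)\le e^{-c\ell}.
\]
Finally, $\|\xi(J')\|_1$ has the law of $\|\xi\|_1$, whose mean is at most $\sqrt\gamma\,k$ and whose variance is at most $\gamma k$. Thus \eqref{eq:sep} fails with probability at most $2\ell e^{-c\ell}+1/k=o(1)$.

Let $\bar a=\E_{Q_m}|A|$. Lemma \ref{lem:structure} and Chebyshev's inequality also give
\begin{equation}\label{eq:size}
\big||A'|/\bar a-1\big|\le\rho/20
\end{equation}
with probability at least $1-C/(\rho^2d)=1-o(1)$.

\smallskip\noindent
\emph{Step 4: the rule.} On $\mathcal E$, for $a\in G$, let $P_a^{\pm}$ be the first $s$ private symbols of the survivor with sign $\pm$ in the $a$-th list. Every true entry survives, so $P_a^{b_a}$ is disjoint from $A$ and $P_a^{-b_a}\subseteq A$. For a codeword $v$, put $F_v=\bigcup_{a\in G}P_a^{-v_a}$. Then
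\[
U_A(F_v)=\frac{s\,(|G|+\langle v,b\rangle_G)}{2|A|}.
\]
Let $r=s|G|/(2\bar a)$, so that $r\ge c$. Call $v$ \emph{ambiguous} if each of the events
\[
U_A(F_v)\ge r(1+0.44\rho)\qquad\text{and}\qquad U_A(F_v)\le r(1+0.31\rho)
\]
has posterior probability at least $1/8$. This property depends only on $(X,\Omega)$. Let $F=F_v$ for the first ambiguous codeword, and let $F=\emptyset$ if there is none or if $\mathcal E$ fails.

By Markov's inequality, outside an event of probability $o(1)$, relations \eqref{eq:sep} and \eqref{eq:size} hold with conditional probability at least $7/8$ given $(X,\Omega,J)$. If in addition $w_j\in[1/4,3/4]$, then $v_j(J_j)$ is ambiguous. By Steps 1 and 2, an ambiguous codeword therefore exists with probability at least $c_0/4$ when $\ell_0$ is large. In that case every estimate errs by at least $r\rho/20$ with posterior probability at least $1/8$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1} and of the lower bound in Theorem \ref{th:2}.}

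If $d$ is bounded, both claims follow from the two-point bound for a Bernoulli mean, which gives error $c/\sqrt n$ with constant probability for a constant rule. So let $d$ be large. After replacing $d$ by $d-1$, we may use the alphabet $\{0\}\cup[d]$. Let $\kappa\le1/4$ be a small absolute constant, chosen below.

It suffices to prove a Bayesian lower bound in which both the rule and the estimator may depend on $\Omega$. Indeed, the sample is independent of $\Omega$ given $D$. By averaging, the same bound then holds for some fixed value $\omega$, with the rule $F(\cdot,\omega)$ and the prior conditioned on $\Omega=\omega$.

\smallskip\noindent
\emph{Case $n\le\kappa d$.} Take $m=n$, $D=U_A$, the prior $\Pi_n$, $t_0=\E_{Q_n}|T|$, and
\[
\ell=\max\big\{\ell_0,\big\lceil(3n/\sqrt d)^{1/2}\big\rceil\big\}.
\]
The law of $T$ does not depend on $t_0$, so this definition is not circular. Condition \eqref{eq:window} follows from Lemma \ref{lem:structure} and Chebyshev's inequality. Proposition \ref{prop} gives the claim, because $\ell^{-1/2}\ge c\,\eps_{n,d}$.

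\smallskip\noindent
\emph{Case $n>\kappa d$.} Take $m_0=\lfloor\kappa d\rfloor$, $\alpha=m_0/n$, $\ell=\lceil(5\sqrt d)^{1/2}\rceil$ and $t_0=\E_{Q_{m_0}}|T|$. Use the prior $\Pi_{m_0}$ and
\[
D=\alpha U_A+(1-\alpha)\delta_0 .
\]
The positions of the nonzero observations are independent of $(A,\Omega)$. Their number $m$ satisfies $|m-m_0|\le2\sqrt{\kappa d}$ with probability at least $3/4$. Condition on such positions, let $X$ be the nonzero observations, and let $Q'$ be the resulting joint law. By Lemma \ref{lem:tv} in the appendix, for small $\kappa$,
\[
\|Q'-Q_m\|_{\mathrm{TV}}=\|\Pi_{m_0}-\Pi_m\|_{\mathrm{TV}}\le C\sqrt\kappa\le\min\{c_1/2,1/8\}.
\]

Changing the number of draws from $m_0$ to $m$ changes $|T|$ by at most $\sqrt d$. With $m_0$ draws, $|T|$ has mean $t_0$ and variance at most $d/2$. Since $k\ge5\sqrt d$, it follows that $Q'(||T|-t_0|\le k)\ge31/32$, and so \eqref{eq:window} holds. With $F=F_m(X,\Omega)$ we have $p=\alpha U_A(F)$. Proposition \ref{prop} and the total variation bound show that, unconditionally,
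\[
\Pb\big(|\hat p-p|\ge\Delta\big)\ge3c_1/8,\qquad\text{where }\Delta=c_1\alpha\,\ell^{-1/2}\ge c\,d^{7/8}/n .
\]
This proves Theorem \ref{th:1}.

Moreover, $p\le\alpha$ and $\Delta\le\alpha$. Hence $|\hat p-p|\ge\Delta$ implies $|\sqrt{\hat p}-\sqrt p|\ge\Delta/(3\sqrt\alpha)$. For $n\ge d$ we conclude that $\mathcal H(n,d)\ge c\alpha/\ell\ge c\,d^{3/4}/n$. \qed

\subsection{Proof of the upper bound in Theorem \ref{th:2}.}

Fix a rule. The risk is continuous in $D$ and convex in the vector $(\sqrt{\hat p(s)})_{s\in[d]^n}$, which ranges over a cube. By the minimax theorem, it suffices to bound the Bayes risk $\E\var(\sqrt p\mid S)$ for an arbitrary prior.

Let $X_1,X_2,\ldots$ be draws from $D$, let $q_n=\E(D\mid X_1,\ldots,X_n)$, and let $V_n=\E\,\KL(D\|q_n)$. Then
\[
V_n-V_{n+1}=I(X_{n+1};X_{n+2}\mid S).
\]
Put $x=\E(p\mid S)$ and $y=\E(p^2\mid S)^{1/2}$. H\"older's inequality gives $\E(\sqrt p\mid S)^2\ge x^3/y^2$ when $y>0$, whence $\var(\sqrt p\mid S)\le2(y-x)$. Given $S$, the event $\{X_{n+1},X_{n+2}\in F(S)\}$ has probability $y^2$, and it has probability $x^2$ under the product of the marginals. The Kullback--Leibler divergence dominates the squared Hellinger distance, so
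\begin{equation}\label{eq:bayes}
\E\var(\sqrt p\mid S)\le2\sqrt{V_n-V_{n+1}}.
\end{equation}

We now use the amplification step of \citet{fkmt}: duplicate a uniformly chosen entry of $S$ and shuffle the result. Given $D$, the new sample has density
\[
L=\frac1{n(n+1)}\sum_{i\ne j}\frac{\mathbf 1\{X_i=X_j\}}{D(X_i)}
\]
with respect to $D^{n+1}$. The variable $L-1$ is a degenerate $U$-statistic whose kernel has variance at most $d$, so $\E(L-1)^2\le2d/n^2$. Applying $q_{n+1}$ to the new sample gives a predictor based on $S$, which cannot do better than $q_n$. With $K=\KL(D\|q_{n+1})$, this means that $V_n\le\E LK$. Therefore
\begin{equation}\label{eq:amp}
V_n-V_{n+1}\le\E(L-1)K\le\frac{\sqrt{2d}}{n}\,\|K\|_2 .
\end{equation}

It remains to bound $\|K\|_2$. Write $q=q_{n+1}$. We have $K=\sum_i\phi(D_i,q_i)$, where
\[
\phi(x,y)=x\log(x/y)-x+y\le C(\sqrt x-\sqrt y)^2\big(1+\log_+(x/y)\big).
\]
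Since $\E[D_i/q_i;\,q_i>0]\le1$, the logarithmic factor has a bounded $L_4$ norm.

Let $\hat D$ be the empirical distribution of $X_1,\ldots,X_{n+1}$. Binomial moment bounds, applied separately for $nD_i\ge1$ and $nD_i<1$, give $\|D_i^{1/2}-\hat D_i^{1/2}\|_8\le C/\sqrt n$. The function $x\mapsto(\sqrt x-\hat D_i^{1/2})^2$ is convex, so Jensen's inequality gives the same bound with $q_i$ in place of $D_i$. Hence $\|\sqrt{D_i}-\sqrt{q_i}\|_8\le C/\sqrt n$. By the inequalities of H\"older and Minkowski, $\|K\|_2\le Cd/n$. Substituting into \eqref{eq:amp} and \eqref{eq:bayes} completes the proof. \qed

\appendix
\section{Technical results.}

\begin{proof}[Proof of Lemma \ref{lem:pin}]
Let $N=100\ell$ and $B=\{j:w_j\in[1/4,3/4]\}$. We show that $\E|B|\ge c$ and $\E|B|^2\le C$. The claim then follows from $\Pb(B\ne\emptyset)\ge(\E|B|)^2/\E|B|^2$.

\smallskip\noindent
\emph{The log-odds process.} Fix $j$. Condition on $J$, $O$, $\tau$ and the other hints, and let $h_j=h$ vary. The posterior $x_j(h)$ of $J_j$ satisfies $x_{j,u}(h)\propto x_{j,u}(0)e^{Y_{j,u}(h)}$. If $w_j(0)=1$, then $w_j$ stays equal to $1$. Otherwise, let $z=\log(w_j/(1-w_j))$, and let $y_u=x_{j,u}/(1-w_j)$ for $u\ne J_j$. It\^o's formula gives
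\[
dz=\tfrac12\big(1+\|y\|_2^2\big)\,dh+dW_{j,J_j}-\sum_{u\ne J_j}y_u\,dW_{j,u}.
\]
Thus $z$ is a Brownian motion with drift $1/2$, run on a clock whose speed $1+\|y\|_2^2$ lies in $[1,2]$. The expected time it spends in an interval is at most twice the length of that interval. Since $h_j-\tau$ is uniform on $[0,N]$ and $4\log7<8$,
\begin{equation}\label{eq:occ}
\Pb\big(w_j\in[1/8,7/8]\ \big|\ J,O,\tau,(h_i,Y_i)_{i\ne j}\big)\le8/N .
\end{equation}
This inequality does not use the bound on the information in $O$.

\smallskip\noindent
\emph{First moment.} The expectation $\E w_j(h)$ is the probability that a posterior draw equals $J_j$. At $h=\tau$, the observations carry at most $\ell+\tau/2\le3\ell/2$ nats about $J_j$. Fano's inequality gives $\E w_j(\tau)\le1/8$, so $w_j(\tau)>1/2$ with probability at most $1/4$.

The decoder that picks the largest coordinate of $Y_j(h)$ errs with probability at most $Me^{-h/4}$, and a posterior draw errs at most twice as often. Hence $w_j(\tau+N-1)<1/2$ with probability at most $4Me^{-(N-1)/4}\le1/4$.

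It follows that $z$ hits zero in $[\tau,\tau+N-1]$ with probability at least $1/2$. By Doob's inequality, it then stays in $[-1,1]$ for time $1/100$ with conditional probability at least $1/2$. Therefore $\Pb(j\in B)\ge1/(400N)$, and $\E|B|\ge c$.

\smallskip\noindent
\emph{Second moment.} Let $\Gamma_{ij}$ be the matrix of posterior covariances between the indicators $\mathbf 1\{J_i=u\}$ and $\mathbf 1\{J_j=u'\}$. For $i\ne j$, let $w_{j|i}$ be the posterior probability of the true value of $J_j$ when $J_i$ is revealed as well. It does not depend on $(h_i,Y_i)$. Apply \eqref{eq:occ} first to $i$, and then to $j$ with $(O,J_i)$ in place of $O$. This gives
\[
\Pb\big(i\in B,\ w_{j|i}\in[1/8,7/8]\big)\le64/N^2 .
\]
If instead $i,j\in B$ and $w_{j|i}\notin[1/8,7/8]$, then
\[
|\Gamma_{ij}(J_i,J_j)|=w_i\,|w_{j|i}-w_j|\ge1/32 .
\]
Thus $\Pb(i,j\in B)\le64/N^2+1024\,\E\|\Gamma_{ij}\|_F^2$.

Now take deterministic times $h_1,\ldots,h_\ell$. As $h_i$ varies, the filtering equation reads $dx_j=\Gamma_{ji}(dY_i-x_i\,dh_i)$, and the innovation $Y_i-\int x_i\,dh_i$ is a Brownian motion. Hence
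\[
\frac{\partial}{\partial h_i}\E\|x_j\|_2^2=\E\|\Gamma_{ij}\|_F^2 .
\]
Sum over $i$ and integrate over the common shift $\tau\in[0,\ell]$. Since $0\le\|x_j\|_2^2\le1$, we obtain $\sum_i\E\|\Gamma_{ij}\|_F^2\le1/\ell$ for the random times. Altogether,
\[
\E|B|^2\le8\ell/N+64\ell^2/N^2+1024\le C. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tv}
For integers $m,m_0\in[1,d/2]$, we have $\|\Pi_m-\Pi_{m_0}\|_{\mathrm{TV}}\le C|m-m_0|/\sqrt d$.
\end{lemma}

\begin{proof}
The measures $\Pi_x$ form an exponential family with statistic $\log|A|$. Therefore
\[
\KL(\Pi_m\|\Pi_{m_0})\le\tfrac12(m-m_0)^2\sup_{1\le x\le d/2}\var_{\Pi_x}\log|A| .
\]
For integer $x$, part 3 of Lemma \ref{lem:structure} bounds the variance by $C/d+e^{-cd}\log^2d\le C/d$. For general $x$, put $y=x-\lfloor x\rfloor$. The density of $\Pi_x$ with respect to $\Pi_{\lfloor x\rfloor}$ is
\[
\frac{(|A|/d)^y}{\E(|A|/d)^y}\le\frac{d}{\E|A|}\le4,
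\]
so the variance is at most four times larger. Pinsker's inequality completes the proof.
\end{proof}

\end{document}
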